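\documentclass{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{open}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\mathfrak{h}_{s,p}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}

\title[A threshold for the fractional Hardy constant]{A threshold exponent for the sharp fractional\\ Hardy inequality on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Bianchi, Brasco and Zagati on the sharp fractional Hardy constant of convex sets when $sp<1$. For each value $\alpha\in(0,1)$ of the product $sp$ there is a threshold $p^*(\alpha)\in(1,2)$, independent of the dimension, such that all convex sets have the constant of the half-space if and only if $p\ge p^*(\alpha)$. In this range the constant is never attained.

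The threshold stays uniformly away from $2$, and we find its asymptotics as $\alpha\to1$. For $p\ge2$ we also obtain a stronger inequality on intervals, which extends a result of Dyda.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\Omega\subsetneq\R^N$ be open and let $d_\Omega$ be the distance from its boundary. If $\Omega$ is convex, the best constant in the classical Hardy inequality with weight $d_\Omega^{-p}$ is $((p-1)/p)^p$, whatever the shape of $\Omega$ (see \cite{MMP}). For $0<s<1$ and $1<p<\infty$, the fractional counterpart of this constant is
\[
\hh(\Omega)=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}\frac{[u]^p}{\int_\Omega|u|^p\,d_\Omega^{-sp}\,dx},
\qquad [u]^p=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy.
\]
Brasco and Cinti \cite{BC} showed that it is positive for convex sets. For the half-space $\mathbb H^N_+$, by \cite{BD,FS} and \cite[Theorem 6.2]{BBZ}, it equals $C_{N,sp}\,\Lambda_{s,p}$, where
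\[
\Lambda_{s,p}=2\int_0^1\frac{|1-t^{\frac{sp-1}{p}}|^p}{(1-t)^{1+sp}}\,dt+\frac2{sp},
\qquad C_{N,sp}=\frac12\int_{\mathbb S^{N-1}}|\omega_N|^{sp}\,d\omega.
\]

\subsection{Goal of the paper}
We want to determine the pairs $(s,p)$ for which
\begin{equation}\label{question}
\hh(\Omega)=\hh(\mathbb H^N_+)\qquad\text{for every open convex set }\Omega\subsetneq\R^N.
\end{equation}
The Main Theorem of Bianchi, Brasco and Zagati \cite{BBZ} gives \eqref{question} when $sp\ge1$ or $p=2$. The case $p=2$, $s\ge1/2$ goes back to \cite{FMT}. The remaining range $sp<1$, $p\ne2$ is posed in \cite{BBZ} as an open problem.

Bianchi, Stefani and Zagati \cite{BSZ} then gave a partial negative answer. For $p=1$ they proved that the constant of a bounded interval is $2^{-s}$ times that of the half-line. They also showed that, for bounded convex sets, the ratio $\hh(\Omega)/\hh(\mathbb H^N_+)$ tends to $1/2$ if first $p\to1$ and then $s\to1$. As far as we know, \eqref{question} has not been proved for any pair with $sp<1$ and $p\neq2$. The recent papers \cite{DY,DT,KS} concern the regional seminorm, for which the double integral is taken over $\Omega\times\Omega$.

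\subsection{Main results}
Together with the case $sp\ge1$ of \cite{BBZ}, the following result describes the whole range of validity of \eqref{question}. As in \cite{BBZ}, attainment refers to the closure $\widetilde W^{s,p}_0(\Omega)$ of $C_0^\infty(\Omega)$ in $W^{s,p}(\R^N)$.

\begin{main}
For every $0<\alpha<1$ there is an exponent $p^*(\alpha)\in(1,2)$ with the following properties. Let $N\ge1$, $1<p<\infty$ and $s=\alpha/p$.
\begin{enumerate}
\item If $p\ge p^*(\alpha)$, then $\hh(\Omega)=C_{N,sp}\,\Lambda_{s,p}$ for every open convex set $\Omega\subsetneq\R^N$, and this constant is not attained.
\item If $p<p^*(\alpha)$, then $\hh(\Omega)<C_{N,sp}\,\Lambda_{s,p}$ for the slab $\R^{N-1}\times(0,2)$, and for the box $(-M,M)^{N-1}\times(0,2)$ when $M$ is large.
\item We have
\[
\sup_{0<\alpha<1}p^*(\alpha)<2,\qquad \liminf_{\alpha\to0}p^*(\alpha)>1,\qquad
\lim_{\alpha\to1}\frac{(1-\alpha)^{p^*(\alpha)-1}}{p^*(\alpha)-1}=\log2.
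\]
\end{enumerate}
\end{main}

Some comments are in order.
\begin{itemize}
\item There is $p_0<2$ such that \eqref{question} holds for all $p\ge p_0$ and all $0<s<1$.
\item The last limit gives $p^*(\alpha)-1\sim(\log L)/L$ as $\alpha\to1$, where $L=\log(1/(1-\alpha))$.
\item For $p\ge2$ the distance can be replaced, on an interval, by a smaller function (Theorem \ref{teo:dyda}).
\end{itemize}
The threshold is characterized by a one-dimensional variational problem, see \eqref{pstar}. We have no closed formula for it. We also leave aside the following question on individual sets.

\begin{open}
For $N\ge2$ and $1<p<p^*(sp)$, decide which convex sets have the constant of the half-space.
\end{open}

\subsection{Technical aspects of the proofs}
The slicing method of Loss and Sloane \cite{LS} reduces the problem to an interval. There we keep $\alpha=sp$ fixed and let $p$ vary. In terms of $U=|u|^p$, the energy is an average of piecewise linear energies that do not depend on $p$. Such representations are familiar for $f$-divergences, see \cite{LV}. The averaging measures have a monotone likelihood ratio in $p$. By a classical principle of total positivity \cite{Ka}, a quantity with a single change of sign then passes this property on to its averages.

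For $p\ge2$ we apply this principle to the supersolution used for $p=2$ in \cite{Dy,BBZ}. For $p<2$ we apply it to the Hardy deficit itself. This works for the functions $U$ such that $U$ decreases and $x^{1-\alpha}U$ increases, where $x$ is the distance from the boundary. The main task is to show that such functions detect every failure of the inequality. We do so with two maximum principles. The first is a nonlinear version of the monotonicity of Fiedler vectors of Robinson matrices \cite{ABH}. The second rests on a differential inequality.

The use of a characteristic function to get $p^*>1$ is taken from \cite{BSZ}. Non-attainment is proved by comparison with subsolutions, as in the local case \cite{MMP}.

\subsection{Plan of the paper}
Section \ref{sec:2} collects the tools, and Section \ref{sec:3} treats $p\ge2$. In Section \ref{sec:4} we study the deficit of monotone functions, and in Section \ref{sec:5} we reduce the problem to them. The Main Theorem is proved in Section \ref{sec:6}. An elementary estimate is postponed to Appendix \ref{app}.

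\section{Preliminaries}\label{sec:2}

\subsection{Notation}
Throughout the paper
\[
\alpha=sp\in(0,1),\qquad \e=1-\alpha,\qquad \gamma=\frac\e p,\qquad I=(0,2).
\]
We set $J_p(t)=|t|^{p-2}t$ and $\Psi(r)=1-J_p(1-r)$ for $r\ge0$. We write
\[
\Lambda_{s,p}=2\ell_p+\frac2\alpha,\qquad \ell_p=\int_0^1\frac{(t^{-\gamma}-1)^p}{(1-t)^{1+\alpha}}\,dt.
\]
The operator $(-\Delta_p)^s$ is the first variation of $[u]^p/p$. For $x,y\in(0,1)$ we put
\[
k(x,y)=|x-y|^{-1-\alpha}+(2-x-y)^{-1-\alpha},
\]
and we define
\[
\mathcal E(u)=\iint_{0<x<y<1}|u(x)-u(y)|^p\,k\,dx\,dy+\frac1\alpha\int_0^1\frac{|u|^p}{(2-x)^\alpha}\,dx,
\qquad Q_p(U)=\mathcal E(U^{1/p})-\ell_p\int_0^1\frac{U}{x^\alpha}\,dx.
\]
If $u\ge0$ vanishes outside $I$ and is symmetric about $1$, folding the integrals gives
\begin{equation}\label{fold}
[u]^p-\Lambda_{s,p}\int_I\frac{u^p}{d_I^\alpha}\,dx=4\,Q_p(u^p).
\end{equation}

\subsection{Known results}
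Since $sp<1$, a function in $W^{s,p}$ of an interval, extended by zero, belongs to $\widetilde W^{s,p}_0$ of that interval. This applies in particular to functions of bounded variation on a bounded interval. We will also use the following facts from \cite{BBZ}.
\begin{itemize}
\item[(F1)] For $-\gamma\le\beta<0$, the function $x^\beta1_{(0,\infty)}$ is a local weak solution of $(-\Delta_p)^su=\lambda(\beta)\,u^{p-1}x^{-\alpha}$ in $(0,\infty)$, and $\lambda(-\gamma)=\Lambda_{s,p}$. For $\beta>-\gamma$ we have $\lambda(\beta)<\Lambda_{s,p}$ and $x^\beta\in W^{s,p}((0,1))$. (Lemma 4.1, Propositions 4.3 and 4.4.)
\item[(F2)] For $p=2$, the function $(1-x^2)^{-\gamma}1_{(-1,1)}$ is a local weak solution of $(-\Delta)^su=\Lambda_{s,2}\,(2/(1-x^2))^\alpha u$ in $(-1,1)$. (Lemma 4.6.)
\item[(F3)] For convex $\Omega$ we have $\hh(\Omega)\le\hh(\mathbb H^N_+)$, and the latter constant is not attained. (Proposition 6.1, Theorem 6.2.)
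\item[(F4)] Picone's inequality $J_p(a-b)\,(c^p/a^{p-1}-d^p/b^{p-1})\le|c-d|^p$ holds for $a,b>0$ and $c,d\ge0$. Moreover, $[(\frac12u^p+\frac12v^p)^{1/p}]^p\le\frac12[u]^p+\frac12[v]^p$ for $u,v\ge0$. (Lemmas 2.4 and 2.9.)
\end{itemize}

\subsection{A family of probability measures}
Let $\mu_p=g_p\,d\rho$ be the probability measure on $(1,\infty)$ defined by
\[
\mu_p((1,\rho))=(1-\rho^{-\gamma})^{p-1}.
\]
By differentiation one checks that, for $t>1$ and $a\ge b\ge0$,
\begin{equation}\label{mix}
\int_1^t\rho^\e\,d\mu_p=(t^\gamma-1)^{p-1},\qquad (a^{1/p}-b^{1/p})^p=\int_1^\infty(a-\rho^\e b)_+\,d\mu_p.
\end{equation}
The function $L_\rho=\rho^\e-(\rho-1)^\e$ decreases from $1$ to $0$. A primitive of $t^{-\e}(1-t)^{-1-\alpha}$ is $(t/(1-t))^\alpha/\alpha$, and hence
\begin{equation}\label{L}
\int_0^1\frac{(t^{-\e}-\rho^\e)_+}{(1-t)^{1+\alpha}}\,dt=\frac{L_\rho}\alpha,\qquad \ell_p=\frac1\alpha\int_1^\infty L_\rho\,d\mu_p.
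\end{equation}

\begin{lm}\label{lm:mlr}
Fix $\alpha$ and let $1<p<\tilde p$. Let $S$ be integrable for $\mu_p$ and $\mu_{\tilde p}$, with $S\le0$ on $(1,\rho_0)$ and $S\ge0$ on $(\rho_0,\infty)$ for some $1<\rho_0<\infty$. If $\int S\,d\mu_p\ge0$, then $\int S\,d\mu_{\tilde p}\ge0$.
\end{lm}
\begin{proof}
We have $\rho\,\partial_\rho\log g_p=-1-\gamma+(p-2)\gamma/(\rho^\gamma-1)$. With $z=\gamma\log\rho$, the derivative of this expression in $p$ is
\[
\frac{\gamma}{p\,(e^z-1)}\left[e^z-1+p+(p-2)\left(\frac{z\,e^z}{e^z-1}-1\right)\right].
\]
It is positive, because the quantity in round brackets lies in $[0,z]$. Thus $g_{\tilde p}/g_p$ is increasing, and $\int S\,d\mu_{\tilde p}\ge(g_{\tilde p}/g_p)(\rho_0)\int S\,d\mu_p$.
\end{proof}

\section{Construction of supersolutions for $p\ge2$}\label{sec:3}

For $p=2$ the next inequality is due to Dyda \cite{Dy}.

\begin{teo}\label{teo:dyda}
Let $p\ge2$ and $sp<1$. For every $u\in\widetilde W^{s,p}_0((a,b))$ we have
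\[
\Lambda_{s,p}\int_a^b|u|^p\left(\frac1{x-a}+\frac1{b-x}\right)^{sp}dx\le[u]^p.
\]
\end{teo}
\begin{proof}
We may take $(a,b)=(-1,1)$. Let $w=(1-x^2)^{-\gamma}1_{(-1,1)}$. Fix $x\in[0,1)$ and put $m=1-x^2$. We claim that
\begin{equation}\label{super}
\Sigma_p:=\Big(\frac m2\Big)^\alpha\int_\R\frac{J_p(1-w(y)/w(x))}{|x-y|^{1+\alpha}}\,dy-\frac{\Lambda_{s,p}}2\ge0.
\end{equation}
The integral converges absolutely, since $p-1>\alpha$. By symmetry, \eqref{super} says that $w$ is a supersolution of $(-\Delta_p)^sw=\Lambda_{s,p}(2/(1-x^2))^\alpha w^{p-1}$. Testing with $|u|^p/w^{p-1}$ for $u\in C_0^\infty((-1,1))$, and using (F4) and density, then gives the theorem.

Put $\theta=1/\rho$ and $c_1=\sqrt{1-\theta m}$. When $\theta\ge m$, put also $c_2=\sqrt{1-m/\theta}$. By \eqref{mix},
\[
J_p\Big(1-\frac{w(y)}{w(x)}\Big)=\int_1^\infty\Big(1_{\{|y|\ge1\}}+1_{\{\theta>m,\ |y|<c_2\}}-\rho^\e\,1_{\{c_1<|y|<1\}}\Big)\,d\mu_p.
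\]
The numbers $X_\pm=(1\pm x)/2$, $A_\pm=(c_1\pm x)/2$ and $B_\pm=(x\pm c_2)/2$ satisfy
\[
X_+X_-=\frac m4,\qquad A_+A_-=\theta\,B_+B_-=(1-\theta)\,X_+X_-.
\]
Integrating first in $y$ and using \eqref{L}, we find $\alpha\,\Sigma_p=\int S\,d\mu_p$. Here $S$ does not depend on $p$ and is given by
\[
\theta^\e S=(1+\theta^\e)(X_+^\alpha+X_-^\alpha-1)+(1-\theta)^\e-\frac{A_+^\alpha+A_-^\alpha-\theta\,(B_+^\alpha-B_-^\alpha)\,1_{\{\theta>m\}}}{(1-\theta)^\alpha}.
\]

For $0\le\theta<m$ the last fraction equals $(m/4)^\alpha(A_+^{-\alpha}+A_-^{-\alpha})$. This is convex in $\theta$, because $c_1$ is concave. As $X_+^\alpha+X_-^\alpha>1$, the function $\theta^\e S$ is concave on this interval, vanishes at $0$, and is positive for small $\theta$.

Now let $m\le\theta<1$. From $A_+,B_+\le X_+$ we get
\[
A_-^\alpha+\theta B_-^\alpha\ge(1+\theta^\e)(1-\theta)^\alpha X_-^\alpha.
\]
Moreover, $(\theta c_2+1-\theta)^2\le\theta c_2^2+1-\theta=1-m\le c_1^2$. Hence $A_+\ge\theta B_++(1-\theta)X_+$, and by concavity $A_+^\alpha\ge\theta B_+^\alpha+(1-\theta)X_+^\alpha$. It follows that
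\[
(1-\theta)^\alpha\,\theta^\e S\le\big[(1-\theta)-(1+\theta^\e)(1-\theta)^\alpha\big](1-X_+^\alpha)\le0.
\]

So $S$, as a function of $\rho$, is first non-positive and then positive. By (F2), $\int S\,d\mu_2=0$. Lemma \ref{lm:mlr} yields \eqref{super}.
\end{proof}

\section{A class of monotone trial functions}\label{sec:4}

Let $\CC$ be the set of bounded functions $U$ on $(0,1]$ such that
\[
U(1)=1,\qquad U\text{ is non-increasing},\qquad x^\e\,U\text{ is non-decreasing}.
\]
This class depends only on $\alpha$, and its elements satisfy $1\le U\le x^{-\e}$. By \eqref{mix} and \eqref{L}, for $U\in\CC$ we have $Q_p(U)=\int D_\rho(U)\,d\mu_p$, where
\[
D_\rho(U)=\iint_{0<x<y<1}\big(U(x)-\rho^\e U(y)\big)_+\,k\,dx\,dy+\frac1\alpha\int_0^1\Big(\frac1{(2-x)^\alpha}-\frac{L_\rho}{x^\alpha}\Big)\,U\,dx.
\]
In particular $D_\rho(1)=(L_2-L_\rho)/(\alpha\e)$.

\begin{prop}\label{prop:D}
Let $U\in\CC$. Then:
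\begin{enumerate}
\item $D_\rho(U)$ is non-positive for $\rho\le2$, non-decreasing for $\rho\ge2$, and positive for large $\rho$;
\item $-10\le\e\,D_\rho(U)\le(1+\log\rho)^2$ for every $\rho>1$;
\item if $\alpha\ge3/4$, then $D_\rho(U)\ge D_\rho(1)-C\rho^{-1/2}$, with a universal constant $C$.
\end{enumerate}
\end{prop}
\begin{proof}
We put $\tau=\rho^\e$ and
\[
G=\int_0^{1/\rho}\frac{dt}{(1-t)^{1+\alpha}}=\frac{(1-1/\rho)^{-\alpha}-1}{\alpha}\le\frac1{\rho-1}.
\]

\emph{Monotonicity.} Let $V=x^\e U$ and $X(y)=|\{U>\tau U(y)\}|$. Since $V$ is non-decreasing, $X(y)\le y/\rho$. For $x<X(y)$ we then have $\tau U(y)<x^{-\e}V(y/\rho)$, so that
\[
\frac{\rho X(y)}y\le\Big(\frac{V(y/\rho)}{V(y)}\Big)^{1/\e}\le\frac{V(y/\rho)}{V(y)}.
\]
For $x<y$ we have $(y-x)/(2-x-y)\le y/(2-y)\le1$, and hence $k(x,y)\le\frac2{2-y}(y-x)^{-1-\alpha}$. The right-hand side increases with $x$, which gives
\[
U(y)\int_0^{X(y)}k\,dx\le\frac{2\,U(y)}{2-y}\,\frac{\rho X(y)}y\,\frac G{y^\alpha}\le G\,V(y/\rho)\Big(\frac1y+\frac1{2-y}\Big).
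\]
The function $D_\rho$ is locally Lipschitz in $\tau>1$. By \eqref{L}, almost everywhere
\[
\frac{dD_\rho}{d\tau}=G\int_0^1\frac{V}y\,dy-\int_0^1U(y)\int_0^{X(y)}k\,dx\,dy
\ge G\left[\int_{1/\rho}^1\frac Vy\,dy-\int_0^1\frac{V(y/\rho)}{2-y}\,dy\right]\ge G\,V(1/\rho)\log\frac\rho2.
\]
Moreover, $D_\rho\to\frac1\alpha\int_0^1U(2-x)^{-\alpha}\,dx>0$ as $\rho\to\infty$.

\emph{Level sets.} Let $a=a(t)=|\{U>t\}|$ and $b=a(t/\tau)$. Then $a=1$ for $t<1$, and $a^\e\le1/t$. We write $(U(x)-\tau U(y))_+=\int_0^\infty1_{\{U(x)>t\}}1_{\{\tau U(y)\le t\}}\,dt$ and integrate the kernel. This gives
\[
\alpha\e\,D_\rho(U)=\int_0^\infty\Phi\,dt,\qquad \Phi=b^\e-(b-a)^\e-L_\rho a^\e-\mathcal R(a,b),
\]
where
\[
\mathcal R(a,b)=(2-a)^\e+(2-b)^\e-2^\e-(2-a-b)^\e=\alpha\e\int_0^a\!\!\int_0^b\frac{dy\,dx}{(2-x-y)^{1+\alpha}}.
\]
The last integrand increases in both variables, so $0\le\mathcal R(a,b)\le ab\,\mathcal R(1,1)\le2\alpha\,ab$.

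For $t<\tau$ we have $b=1$ and $\Phi=2^\e-(2-a)^\e-L_\rho a^\e$. For $t>\tau$ we have $b\ge\rho a$, by the monotonicity of $V$. Since $b^\e-(b-a)^\e$ decreases in $b$, we get $\Phi\le0$ for $t>\tau$. By convexity, $2^\e-(2-a)^\e\le L_2\,a\le L_2\,a^\e$. Therefore
\[
\alpha\e\,D_\rho(U)\le(L_2-L_\rho)\int_0^\tau a^\e\,dt.
\]
This completes the proof of (1). It also gives the upper bound in (2), because $\int_0^\tau a^\e\,dt\le1+\log\rho$ and $L_2-L_\rho\le1-\e\rho^{-\alpha}\le\alpha\,(1+\log\rho)$.

\emph{Lower bounds.} By concavity, $b^\e\ge\rho^{-\alpha}a^\e+(1-1/\rho)^\alpha(b-a)^\e$. Equivalently,
\[
b^\e-(b-a)^\e-L_\rho a^\e\ge-\alpha G\,(b^\e-\tau a^\e).
\]
Now $\int_\tau^\infty(b^\e-\tau a^\e)\,dt=\tau\int_1^\tau a^\e\,dt\le\tau\log\tau$, and $ab\le\rho\,t^{-2/\e}$. Thus
\begin{equation}\label{tail}
\frac1{\alpha\e}\int_\tau^\infty\Phi\,dt\ge-\frac{\rho^\e\log\rho}{\rho-1}-2\rho^{-\alpha}.
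\end{equation}
For $t<\tau$ we have $\Phi\ge\e2^{-\alpha}a-a^\e\ge(1-2\alpha)a-(a+\alpha)\ge-3\alpha$. With \eqref{tail}, this proves the lower bound in (2) for $\rho\le2$. It extends to $\rho>2$ by (1).

Finally, $\Phi=L_2-L_\rho$ on $(0,1)$, while $\Phi\ge-L_\rho/t\ge-\e(\rho-1)^{-\alpha}/t$ on $(1,\tau)$. These bounds and \eqref{tail} give (3).
\end{proof}

\section{Reduction to monotone functions for $1<p<2$}\label{sec:5}

This section is devoted to the following result.

\begin{teo}\label{teo:red}
Let $1<p<2$ and $sp<1$. Then $\hh(I)<\Lambda_{s,p}$ if and only if $Q_p(U)<0$ for some $U\in\CC$.
\end{teo}

We set $\sigma=p-1$, $q=2-p$ and $h(r)=|1-r|^{-q}$, so that $\Psi'=\sigma h$. Observe that $\gamma\sigma\le\e/2\le\gamma$.

\subsection{A differential inequality}
Let $\psi(t)=\Psi(t^{-\gamma})$. For $t\ne1$ and $R\ge1$ we define
\[
\eta(t)=-\frac{t\,\psi'(t)}{\psi(t)},\qquad
\bar\eta(R)=\frac{\int_0^R\eta\,\psi\,dt}{\int_0^R\psi\,dt}=1-\frac{R\,\psi(R)}{\int_0^R\psi\,dt}.
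\]

\begin{lm}\label{lm:eta}
The function $\eta$ is non-increasing on $(1,\infty)$. For $R>1$ we have
\[
\gamma\le\eta(R)\le\gamma+\frac{q\gamma}{R^\gamma-1},\qquad \frac\e2\le\bar\eta(R)<1,\qquad \eta(R)-\bar\eta(R)\le\frac{\bar\eta(R)}{2(R-1)}.
\]
\end{lm}
\begin{proof}
On $(0,1)$, the function $\Psi$ is a power series with positive coefficients and no constant term. Hence $r\Psi'/\Psi$ is non-decreasing and at least $1$. This gives the monotonicity of $\eta$ and the bound $\eta\ge\gamma$.

With $r=R^{-\gamma}$ and $n=1/\gamma>p$, a change of variable gives
\[
\eta(R)=\gamma\,\frac{r\,h(r)}{\int_0^rh},\qquad \int_0^R\eta\,\psi\,dt=\sigma\int_r^\infty y^{-n}h\,dy,\qquad
\frac{\eta(R)}{\bar\eta(R)}=\gamma\left(\frac{r\,h(r)}{\int_0^rh}+\frac{r^{1-n}h(r)}{\int_r^\infty y^{-n}h\,dy}\right).
\]
The upper bounds on $\eta$ and on $\eta-\bar\eta$ now follow from Lemma \ref{lm:app}.

Finally, let $\nu=n-\sigma=1+p\alpha/\e\le(1+\alpha)/\e$. Then
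\[
\int_0^1\eta\,\psi\,dt=\sigma\,\mathrm B(\sigma,\nu)=\int_0^1(1-y^{1/\sigma})^{\nu-1}\,dy\ge\frac1\nu.
\]
As $\psi(1)=1$, we get $\bar\eta(1)\ge1/(1+\nu)\ge\e/2$. This bound persists for $R>1$, because $\eta\ge\e/2$ there.
\end{proof}

For $0<x<1$ we put $R=1/x$ and $T=2R$, and we define
\[
\eta_0=\min\{\eta(R),\bar\eta(R)\},\qquad \kappa(x)=(\alpha+\eta_0)\,\frac T{T-1}.
\]
By Lemma \ref{lm:eta},
\begin{equation}\label{kappa}
\alpha+\gamma\sigma\le\kappa(x)\le\alpha+\gamma+\frac{q\gamma}{R^\gamma-1}+\frac{1+\alpha}{T-1}.
\end{equation}
We also set $K(t)=(T-1-t)^{-1-\alpha}$ and
\[
\mathcal T(R)=\int_R^\infty\frac{\psi(t)}{(t-1)^{1+\alpha}}\,dt,\qquad \HH_0(x)=\int_0^R\psi\,K\,dt-\mathcal T(R).
\]

\begin{lm}\label{lm:H0}
We have $x\,\HH_0'(x)\ge\kappa(x)\,\HH_0(x)$ on $(0,1)$.
\end{lm}
\begin{proof}
Differentiating gives
\[
x\,\HH_0'=T(1+\alpha)\int_0^R\frac{\psi K}{T-1-t}\,dt-T\,\psi(R)K(R).
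\]
On the other hand, integrating $(t\psi K)'$ gives
\[
R\,\psi(R)K(R)=\int_0^R\Big(\frac{(1+\alpha)(T-1)}{T-1-t}-\alpha-\eta\Big)\,\psi K\,dt.
\]
Combining the two identities, we obtain
\begin{equation}\label{two}
\frac{T-1}T\,(x\,\HH_0'-\kappa\,\HH_0)=\int_0^R(\eta-\eta_0)\,\psi K\,dt+\left[(\alpha+\eta_0)\,\mathcal T(R)-\frac{\psi(R)}{(R-1)^\alpha}\right].
\end{equation}
We show that both terms on the right are non-negative.

The function $(\eta-\eta_0)\psi$ is non-negative on $(1,R)$. On $(0,1)$ it equals $\gamma r\Psi'(r)-\eta_0\Psi(r)$, with $r=t^{-\gamma}>1$. Its derivative in $r$ is
\[
\Psi'(r)\Big(\gamma-\eta_0-\gamma q\,\frac r{r-1}\Big)<0,
\]
because $\eta_0\ge\gamma\sigma$. So $(\eta-\eta_0)\psi$ changes sign at most once on $(0,R)$, from negative to positive. Its integral is non-negative, since $\eta_0\le\bar\eta(R)$. As $K$ is increasing, the first term in \eqref{two} is non-negative.

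If $\eta_0=\eta(R)$, the second term is non-negative because, for $t>R$,
\[
\frac{\psi(t)}{\psi(R)}\ge\Big(\frac tR\Big)^{-\eta_0}\ge\Big(\frac{t-1}{R-1}\Big)^{-\eta_0}.
\]
To cover the other case, we prove that $\mathcal T\ge\mathcal B:=\psi(R)(R-1)^{-\alpha}/(\alpha+\bar\eta(R))$ for all $R>1$. We have $R\bar\eta'=(1-\bar\eta)(\eta-\bar\eta)$ and $1+\alpha\le2(\alpha+\bar\eta)$. Thus, by Lemma \ref{lm:eta},
\[
-\frac{\mathcal B'}{\mathcal B}=\frac\alpha{R-1}+\frac1R\Big(\bar\eta+\frac{1+\alpha}{\alpha+\bar\eta}\,(\eta-\bar\eta)\Big)\le\frac{\alpha+\bar\eta}{R-1}.
\]
This means $-\mathcal B'\le-\mathcal T'$. Both functions vanish at infinity, so $\mathcal B\le\mathcal T$.
\end{proof}

\begin{prop}\label{prop:H}
Let $\hat u>0$ be non-increasing on $(0,1)$. Suppose that $z^\gamma\hat u(z)$ is non-decreasing and equals $1$ on an open interval $\JJ\subset(0,1)$. Extend $\hat u$ by $\hat u(2-z)$ on $(1,2)$ and by $0$ on $(2,\infty)$. For $x\in\JJ$, set
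\[
\HH(x)=x^\alpha\int_0^\infty\frac{\Psi(x^\gamma\hat u(z))-\Psi(x^\gamma z^{-\gamma})}{|x-z|^{1+\alpha}}\,dz.
\]
If $x<y$ belong to $\JJ$ and $\HH(x)>0$, then $\HH(y)\ge(y/x)^\alpha\,\HH(x)$.
\end{prop}
\begin{proof}
If $\hat u=z^{-\gamma}$ on the whole of $(0,1)$, then $\HH=\HH_0$. In general,
\[
\HH(x)=\HH_0(x)+\int_0^1\int_{z^{-\gamma}}^{\hat u(z)}\mathcal K\,d\xi\,dz,\qquad \mathcal K=x^{\alpha+\gamma}\,\Psi'(x^\gamma\xi)\,k(x,z).
\]
Only the points $z\notin\JJ$ contribute. For these, $r=x^\gamma\xi$ stays away from $1$, locally uniformly in $x\in\JJ$. We may therefore differentiate under the integral sign, and
\[
x\,\partial_x\log\mathcal K=\alpha+\gamma+\frac{q\gamma\,r}{1-r}+x\,\partial_x\log k.
\]

If $z$ lies to the right of $\JJ$, then $\hat u(z)\ge z^{-\gamma}$ and $x^\gamma<r<1$. Also $x\,\partial_x\log k\ge(1+\alpha)x/(2-x)=(1+\alpha)/(T-1)$. By \eqref{kappa}, $x\,\partial_x\mathcal K\ge\kappa\,\mathcal K$.

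If $z$ lies to the left of $\JJ$, then $\hat u(z)\le z^{-\gamma}$, $r>1$ and $\partial_xk\le0$. Hence $x\,\partial_x\mathcal K\le(\alpha+\gamma\sigma)\,\mathcal K\le\kappa\,\mathcal K$. In this case the inner integral is negatively oriented.

Together with Lemma \ref{lm:H0}, these bounds give $x\,\HH'\ge\kappa\,\HH$ on $\JJ$. Since $\kappa\ge\alpha$, the claim follows.
\end{proof}

\subsection{A truncated problem}

\begin{lm}\label{lm:trunc}
Let $0<x_*<1$ and $W(x)=\max\{x,x_*\}^{-\alpha}$. The infimum
\[
\ell=\inf\Big\{\mathcal E(u)\,:\,u\in W^{s,p}((0,1)),\ \int_0^1|u|^p\,W\,dx=1\Big\}
\]
is attained by a positive non-increasing function $u\in C([0,1])$. For every finite union of intervals $E\subset(0,1)$ we have
\begin{equation}\label{EL}
\int_E\int_{(0,1)\setminus E}J_p(u(x)-u(z))\,k\,dz\,dx=\int_E\Big(\ell\,W-\frac1{\alpha(2-x)^\alpha}\Big)\,u^{p-1}\,dx.
\end{equation}
\end{lm}
\begin{proof}
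Divide $(0,1)$ into $n$ equal intervals $I_1,\dots,I_n$ and minimize among the corresponding step functions. Since $sp<1$, step approximations of a Lipschitz function converge to it in $W^{s,p}((0,1))$. So the minima $\ell^{(n)}$ converge to $\ell$. A non-negative minimizer $(u_1,\dots,u_n)$ solves
\[
\sum_{l\ne i}k_{il}\,J_p(u_i-u_l)=c_i\,u_i^{p-1},\qquad k_{il}=\iint_{I_i\times I_l}k,\qquad c_i=\int_{I_i}\Big(\ell^{(n)}W-\frac1{\alpha(2-x)^\alpha}\Big)\,dx.
\]
In particular all the $u_i$ are positive. The numbers $c_i$ are strictly decreasing. The kernel $k(x,z)$ increases in $x$ for $x<z$ and decreases for $z<x<1$. Hence, for $i<j$, we have $k_{jl}\le k_{il}$ if $l<i$, and $k_{jl}\ge k_{il}$ if $l>j$.

Suppose that $\max_{i<j}u_j/u_i>1$, and let $i<j$ attain the maximum. The sequence $f_l=\max_{l'\ge l}u_{l'}/u_j$ is non-increasing and satisfies $u_l/u_j\le f_l\le u_l/u_i$. Thus $f_l=1$ for $i\le l\le j$, and
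\[
c_j\ge\sum_{l\notin[i,j]}k_{jl}\,J_p(1-f_l)\ge\sum_{l\notin[i,j]}k_{il}\,J_p(1-f_l)\ge c_i.
\]
This is a contradiction, so the minimizer is non-increasing.

Let $b$ be the measure of the set where it exceeds $u_1/2$. The first equation gives $2^{1-p}\int_b^1y^{-1-\alpha}\,dy\le n\,c_1\le C$. So $b$ is bounded below, and the normalization bounds $u_1$ uniformly in $n$. By Helly's theorem and Fatou's lemma, a subsequence converges to a bounded non-increasing minimizer $u\ge0$. Testing its equation with $1_E$ gives \eqref{EL}.

If $u(1^-)=0$, take $E=(1-\delta,1)$. The left side of \eqref{EL} is at most $-c\,\delta$, while the right side is $o(\delta)$. So $u(1^-)>0$.

If $u$ jumps at $x_0$, take $E=(x_0-\delta,x_0)$. The points $z>x_0$ contribute at least $c\,\delta^\e$ to the left side. The points $z<x_0-\delta$ contribute $o(\delta^\e)$, since $u$ has a left limit at $x_0$. The right side is $O(\delta)$, which is again impossible. So $u$ is continuous.
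\end{proof}

\subsection{Proof of Theorem \ref{teo:red}}
If $Q_p(U)<0$ with $U\in\CC$, the symmetric extension of $U^{1/p}$ belongs to $\widetilde W^{s,p}_0(I)$. Then \eqref{fold} gives $\hh(I)<\Lambda_{s,p}$.

Conversely, suppose that $\hh(I)<\Lambda_{s,p}$. By (F4), the quantity \eqref{fold} is negative for some symmetric non-negative function with compact support in $I$. Hence $\ell<\ell_p$ in Lemma \ref{lm:trunc}, if $x_*$ is small. The minimizer $u$ of that lemma satisfies
\[
Q_p(u^p)\le(\ell-\ell_p)\int_0^1u^p\,W\,dx<0.
\]
It only remains to prove that $v=x^\gamma u$ is non-decreasing, for then $(u/u(1))^p\in\CC$.

\emph{Step 1: a barrier.} Suppose that $M=\sup_{0<x<y\le1}v(x)/v(y)>1$. Since $u$ is positive and continuous on $[0,1]$, the supremum is attained at some $0<x_0<y_0\le1$. We normalize $u$ so that $v(x_0)=1$. The function $g(z)=\max_{[0,z]}v$ is non-decreasing and satisfies
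\[
v\le g\le Mv,\qquad g=1\ \text{ on }[x_0,y_0].
\]
Moreover, $z^{-\gamma}g(z)=\max_{0\le t\le1}t^\gamma u(tz)$ is bounded and non-increasing.

Fix $z_0\in(x_0,y_0)$ with $1/M<v(z_0)<1$. For small $\delta>0$, define
\[
E=\{z\in(0,z_0):v>1-\delta\},\qquad E'=\{z\in(z_0,1):Mv<1+\delta\}.
\]
These open sets are not empty, and they stay at a fixed positive distance from $0$ and $z_0$. Since $v$ has bounded variation, they are finite unions of intervals for almost every $\delta$. We let $\delta\to0$ along such values. Put
\[
\hat u(z)=z^{-\gamma}\begin{cases}\min\{g(z)/(1-\delta),1\},&z\le z_0,\\ \max\{g(z)/(1+\delta),1\},&z\ge z_0.\end{cases}
\]
This function is bounded uniformly in $\delta$. It satisfies the assumptions of Proposition \ref{prop:H} with $\JJ=(\inf E,\sup E')$. Let $\HH$ be as in that proposition.

\emph{Step 2: an identity.} Let $F$ be either $E$ or $E'$. Testing (F1) with $1_F$ gives
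\[
\int_F\int_{(0,\infty)\setminus F}\frac{J_p(x^{-\gamma}-z^{-\gamma})}{|x-z|^{1+\alpha}}\,dz\,dx=\ell_p\int_Fx^{-\alpha-\gamma\sigma}\,dx.
\]
We now replace $z^{-\gamma}$ by the extension of $\hat u$. This subtracts $\int_F\HH\,x^{-\alpha-\gamma\sigma}\,dx$. The interaction between $F$ and its reflection $2-F$ vanishes by antisymmetry. Folding the remaining integral, we obtain
\begin{equation}\label{idF}
\int_F\int_{(0,1)\setminus F}J_p(\hat u(x)-\hat u(z))\,k\,dz\,dx=\int_F\Big(\frac{\ell_p-\HH(x)}{x^\alpha}-\frac1{\alpha(2-x)^\alpha}\Big)\,x^{-\gamma\sigma}\,dx.
\end{equation}
All these integrals converge absolutely, since $\alpha<1$.

\emph{Step 3: comparison.} For $x\in E$ and $z\in(0,1)\setminus E$, the construction gives
\[
u(x)-u(z)\ge(1-\delta)\big(\hat u(x)-\hat u(z)\big)-2\delta\,\hat u(z)\,1_{\{z>z_0\}}.
\]
The kernel $k$ is uniformly bounded on $E\times(z_0,1)$, and $u=(1+O(\delta))\,x^{-\gamma}$ on $E$. Thus \eqref{EL} and \eqref{idF} imply
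\[
\int_E(\vartheta-\HH)\,x^{-\alpha-\gamma\sigma}\,dx\le o(1)\,|E|,\qquad\text{where }\ \vartheta(x)=\ell_p-\ell\,x^\alpha W(x).
\]
The function $\vartheta$ is non-increasing, and $\vartheta\ge\ell_p-\ell>0$. Hence there is $x_\delta\in E$ with $\HH(x_\delta)\ge\vartheta(z_0)-o(1)$.

Similarly, for $x\in E'$ and $z\in(0,1)\setminus E'$,
\[
M\big(u(x)-u(z)\big)\le(1+\delta)\big(\hat u(x)-\hat u(z)\big)+2\delta\,\hat u(z)\,1_{\{z<z_0\}},
\]
and $Mu=(1+O(\delta))\,x^{-\gamma}$ on $E'$. The same argument provides $y_\delta\in E'$ with $\HH(y_\delta)\le\vartheta(z_0)+o(1)$.

The ratio $y_\delta/x_\delta$ is bounded below by a constant larger than $1$, and $\vartheta(z_0)>0$. For small $\delta$ this contradicts Proposition \ref{prop:H}. \qed

\section{The sharp inequality for convex sets}\label{sec:6}

\subsection{The interval}
For fixed $\alpha$ we define
\begin{equation}\label{pstar}
\mathfrak m(p)=\inf_{U\in\CC}Q_p(U),\qquad p^*(\alpha)=\inf\{p>1:\mathfrak m(p)\ge0\}.
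\end{equation}

\begin{teo}\label{teo:1d}
We have $1<p^*(\alpha)<2$, and $\hh(I)=\Lambda_{s,p}$ if and only if $p\ge p^*(\alpha)$. Moreover, part (3) of the Main Theorem holds.
\end{teo}
\begin{proof}
By Proposition \ref{prop:D}(1) and Lemma \ref{lm:mlr}, if $\mathfrak m(p)\ge0$ then $\mathfrak m(\tilde p)\ge0$ for all $\tilde p>p$.

In the variable $t=\e\log\rho$, the measure $\mu_p$ has the density $f_p(t)=\frac d{dt}(1-e^{-t/p})^{p-1}$, which does not depend on $\alpha$. By Proposition \ref{prop:D}(2), $\mathfrak m$ is finite and
\begin{equation}\label{cont}
|\mathfrak m(p)-\mathfrak m(\tilde p)|\le\frac{10}{\e^3}\int_0^\infty(1+t)^2\,|f_p-f_{\tilde p}|\,dt.
\end{equation}
So $\mathfrak m$ is continuous on $(1,\infty)$.

For $U\in\CC$, Theorem \ref{teo:dyda} and \eqref{fold} give
\[
Q_2(U)\ge\frac{\Lambda_{\alpha/2,2}}2\int_0^1\frac U{x^\alpha}\Big[\Big(1-\frac x2\Big)^{-\alpha}-1\Big]\,dx\ge\frac1\alpha\int_0^1\frac{\alpha x}2\,dx=\frac14.
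\]
By \eqref{cont}, $p^*(\alpha)\le2-c(\alpha_0)$ whenever $\alpha\le\alpha_0<1$, for some $c(\alpha_0)>0$.

For $\rho\le3/2$ we have $L_\rho-L_2\ge\alpha\e\int_{3/2}^2t^{-2}\,dt$, that is, $D_\rho(1)\le-1/6$. For $\alpha\le\alpha_0$ and $p\le2$ we also have $\int_{3/2}^\infty(1+\log\rho)^2\,d\mu_p\le C(\alpha_0)(p-1)$. Hence $Q_p(1)<0$ for $p$ close to $1$, uniformly in $\alpha\le\alpha_0$. This gives $p^*(\alpha)>1$ and $\liminf_{\alpha\to0}p^*(\alpha)>1$.

We have shown that $\{\mathfrak m\ge0\}=[p^*,\infty)$ and $\mathfrak m(p^*)=0$. The statement on $\hh(I)$ follows from (F3), together with Theorem \ref{teo:red} for $p<2$ and Theorem \ref{teo:dyda} for $p\ge2$.

Finally, let $\alpha\ge3/4$, $p=p^*(\alpha)$ and $\sigma=p-1$. We have
\[
\int_1^\infty\rho^{-1/2}\,d\mu_p=\frac12\int_0^\infty e^{-t/2}(1-e^{-\gamma t})^\sigma\,dt\le C\,\e^\sigma.
\]
Since $\mathfrak m(p)=0$, Proposition \ref{prop:D}(3) yields
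\[
0\le Q_p(1)=\frac{2^\e-1}{\alpha\e}-\frac{\ell_p}\e\le C\,\e^\sigma.
\]
On $[1/2,1]$ we have $t^{-\gamma}-1=\gamma(1-t)(1+O(1-t))$, while on $(0,1/2]$ we have $t^{-\gamma}-1\le\gamma\,t^{-\gamma}\log(1/t)$. Therefore $\ell_p=\gamma^p\big((\sigma+\e)^{-1}+O(1)\big)$, with uniform constants. It follows that
\[
p^{-p}\,\e^\sigma\Big(\frac1{\sigma+\e}+O(1)\Big)=\log2+O(\e).
\]
As $\e\to0$, this forces $\sigma\to0$, and then $\e^\sigma/(\sigma+\e)\to\log2$. In particular $\e^\sigma\to0$, so that $\e=o(\sigma)$ and $\e^\sigma/\sigma\to\log2$. Since $p^*(\alpha)\to1$, we also get $\sup_\alpha p^*(\alpha)<2$.
\end{proof}

\begin{prop}\label{prop:nonatt}
If $sp<1$ and $\hh(I)=\Lambda_{s,p}$, then this constant is not attained.
\end{prop}
\begin{proof}
Suppose that $u$ is a minimizer. By \cite[Lemma 3.2]{BBZ} we may assume that $u$ is positive in $I$ and satisfies $(-\Delta_p)^su\ge0$ there. By the weak Harnack inequality \cite{DKP}, it has a positive lower bound on each compact subset of $I$.

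For $-\gamma<\beta<-\gamma/2$, let $w=x^\beta1_{(0,1/2)}+M\,1_{[1/2,1)}$, which belongs to $\widetilde W^{s,p}_0(I)$. The ratio $\Psi(r)/r$ lies between two positive constants on $(0,1]$. We can thus choose first $M$ large and then $x_1\le1/4$ with $Mx_1^{\gamma/2}\le1$, both independent of $\beta$, so that
\[
\int_{1/2}^\infty\frac{\Psi(x^{-\beta}w(z))-\Psi(x^{-\beta}z^\beta)}{(z-x)^{1+\alpha}}\,dz\ge0\qquad\text{for }0<x<x_1.
\]
By (F1), this gives $(-\Delta_p)^sw\le\lambda(\beta)\,w^{p-1}x^{-\alpha}$ weakly in $(0,x_1)$. After multiplying $w$ by a positive constant $c$ independent of $\beta$, we may assume that $w\le u$ outside $(0,x_1)$.

Put $w_-=\min\{u,w\}$ and $w_+=\max\{u,w\}$. The function $w-w_-^p/w^{p-1}$, set to $0$ where $w=0$, is a Lipschitz function of $(w,w_-)$. It is non-negative and vanishes outside $(0,x_1)$. By density and Hardy's inequality it is an admissible test function. Picone's inequality then gives
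\[
[w]^p-[w_-]^p\le\lambda(\beta)\int_0^{x_1}\frac{w^p-w_-^p}{x^\alpha}\,dx=\lambda(\beta)\int_I\frac{w_+^p-u^p}{d_I^\alpha}\,dx.
\]
The convexity of $|t|^p$ implies $[w_+]^p+[w_-]^p\le[u]^p+[w]^p$. Hence
\[
\Lambda_{s,p}\int_I\frac{w_+^p-u^p}{d_I^\alpha}\,dx\le[w_+]^p-[u]^p\le\lambda(\beta)\int_I\frac{w_+^p-u^p}{d_I^\alpha}\,dx.
\]
Since $\lambda(\beta)<\Lambda_{s,p}$, we get $w_+=u$, that is, $u\ge c\,x^\beta$ on $(0,x_1)$. Letting $\beta\to-\gamma$, we find $\int_Iu^p\,d_I^{-\alpha}\,dx=\infty$, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}
Part (3) and the case $N=1$ follow from Theorem \ref{teo:1d}, Proposition \ref{prop:nonatt} and (F3). Let $N\ge2$, let $\Omega\subsetneq\R^N$ be open and convex, and let $u\in\widetilde W^{s,p}_0(\Omega)$. As in \cite{LS} and \cite[Theorem 6.6]{BBZ}, polar coordinates give
\[
[u]^p=\frac12\int_{\mathbb S^{N-1}}\int_{\omega^\perp}[u_{y,\omega}]^p\,dy\,d\omega,\qquad u_{y,\omega}(t)=u(y+t\omega).
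\]
Each line meets $\Omega$ in an interval, possibly empty or unbounded. Let $\mathbf n(x)$ be the unit normal to a supporting hyperplane at a boundary point nearest to $x$. The distance from $x$ to $\partial\Omega$ along the line with direction $\omega$ is at most $d_\Omega(x)/|\omega\cdot\mathbf n(x)|$. Applying the one-dimensional inequality on each line, and recalling that $\hh(I)\le\hh(\mathbb H^1_+)$, we get
\begin{equation}\label{slice}
[u]^p\ge\frac{\hh(I)}2\int_\Omega\frac{|u|^p}{d_\Omega^\alpha}\int_{\mathbb S^{N-1}}|\omega\cdot\mathbf n(x)|^\alpha\,d\omega\,dx=C_{N,\alpha}\,\hh(I)\int_\Omega\frac{|u|^p}{d_\Omega^\alpha}\,dx.
\end{equation}

If $p\ge p^*(\alpha)$, then \eqref{slice} and (F3) give $\hh(\Omega)=C_{N,\alpha}\Lambda_{s,p}$. Equality in \eqref{slice} requires equality on almost every line. For bounded intervals and half-lines this forces $u_{y,\omega}=0$, by Proposition \ref{prop:nonatt} and (F3). For a line contained in $\Omega$ it forces $[u_{y,\omega}]=0$, and hence $u_{y,\omega}=0$ as well. So $u=0$, and (1) is proved.

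If $p<p^*(\alpha)$, choose $\varphi\in C_0^\infty(I)$ whose Hardy quotient is smaller than $\Lambda_{s,p}$. Fix a non-trivial $\chi\in C_0^\infty(\R^{N-1})$ and put $u_L(x)=\chi(x'/L)\,\varphi(x_N)$. As in the proof of \cite[Theorem 6.2]{BBZ}, Minkowski's inequality gives
\[
\limsup_{L\to\infty}\frac{[u_L]^p}{\|\chi(\cdot/L)\|_{L^p}^p}\le C_{N,\alpha}\,[\varphi]^p.
\]
Thus, for large $L$, the Hardy quotient of $u_L$ in the slab is smaller than $C_{N,\alpha}\Lambda_{s,p}$. For large $M$, the distance functions of the slab and of the box agree on the support of $u_L$. This proves (2). \qed

\appendix
\section{An estimate for two incomplete Beta integrals}\label{app}

\begin{lm}\label{lm:app}
Let $0<q<1$, $n>2-q$ and $h(y)=|1-y|^{-q}$. For $0<r<1$, put
\[
a=\frac{n\,r^n}{2(1-r^n)},\qquad b=\frac{q\,r}{2(1-r)}.
\]
Then
\[
\frac{r\,h(r)}{\int_0^rh}\le1+b,\qquad \Upsilon:=\frac{r^{1-n}\,h(r)}{\int_r^\infty y^{-n}h\,dy}\le\mathcal N:=n-1+a-b.
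\]
\end{lm}
\begin{proof}
By convexity, $\int_0^rh\ge r\,h(r/2)$. Since $h(r)/h(r/2)=(1+b/q)^q\le1+b$, the first inequality follows.

For the second, put
\[
\sigma=1-q,\qquad \nu=n-\sigma>1,\qquad \delta=1-r,\qquad z=\nu\delta.
\]
The function $t/(e^t-1)+t/2$ is increasing, which gives $a\ge r/(2\delta)-(n-1)/4$. As $n-1=\nu-q\ge\sigma\nu$, we obtain
\begin{equation}\label{N}
\mathcal N\ge\frac34(n-1)+\frac{\sigma r}{2\delta}\ge\frac{\sigma\,(2+z)}{4\delta}>0.
\end{equation}
The ratio $b/a=q\,(r^{-n}-1)/(n\,(r^{-1}-1))$ increases from $q$ to $\infty$ as $r$ decreases from $1$ to $0$. Let $r_0$ be the point where it equals $1$.

\emph{The case $r\ge r_0$.} Here $\mathcal N\ge n-1$, so we may assume that $\Upsilon>n-1$. In the identity
\[
\frac1\Upsilon=\frac1{n-1}+r^{n-1}\int_r^\infty y^{-n}\Big(\frac{h(y)}{h(r)}-1\Big)\,dy
\]
the integral is then negative. We drop the factor $r^{n-1}$, and we use $y^{-n}\ge1$ on $(r,1)$. This gives
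\begin{equation}\label{Ups}
\frac1{n-1}>\frac1\Upsilon\ge\frac{q\,\delta}\sigma+\delta^q\,\mathrm B(\sigma,\nu).
\end{equation}

The function $(n-1)\,\mathrm B(\sigma,\nu)=\Gamma(\sigma)\Gamma(\nu)/\Gamma(\nu-q)$ equals $1$ at $\nu=1$. Its logarithmic derivative in $\nu$ is
\[
\sum_{j\ge0}\frac q{(\nu+j)(\nu+j-q)}\ge\frac q\nu.
\]
So it is at least $\nu^q$, and \eqref{Ups} implies $qz+z^q<1$. Hence $z+\log z<0$, and $z<4/7$.

Next, $\Gamma(\nu+\sigma)\le\nu^\sigma\,\Gamma(\nu)$ by log-convexity. Thus \eqref{Ups} also gives
\[
\frac1\Upsilon\ge\frac\delta\sigma\,\big(q+\Gamma(1+\sigma)\,z^{-\sigma}\big).
\]
For $z\le4/7$ we have $4/(2+z)\le2-7z/9$. In view of \eqref{N}, it suffices to prove that
\begin{equation}\label{gam}
\Gamma(1+\sigma)\,z^{-\sigma}+\frac79\,z\ge1+\sigma\qquad\text{for }0<z\le\frac47.
\end{equation}

If $\sigma\le3/5$, then $\Gamma(1+\sigma)\ge(9\sigma/7)^\sigma$. For $\sigma\le2/5$ this follows from $\Gamma(1+\sigma)\ge e^{-0.58\,\sigma}$. On $[2/5,3/5]$ it follows from $\Gamma>0.88$, since the right side is convex and is below $0.86$ at both endpoints. The inequality $y^{-\sigma}\ge1+\sigma(1-y)$, with $y=7z/(9\sigma)$, now gives \eqref{gam}.

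If $\sigma\ge3/5$, then $\Gamma(1+\sigma)\ge\Gamma(8/5)>8/9$. The function $\frac89z^{-\sigma}+\frac79z-1-\sigma$ is decreasing in $z\in(0,4/7]$. At $z=4/7$ it is decreasing in $\sigma\in[3/5,1]$ and vanishes at $\sigma=1$. So \eqref{gam} holds in this case as well.

\emph{The case $r<r_0$.} Let
\[
F(r)=\int_r^\infty y^{-n}h\,dy-\frac{r^{1-n}h(r)}{\mathcal N}.
\]
We have just proved that $F(r_0)\ge0$. Using $r\,a'=na+2a^2$, $r\,b'=b+2b^2/q$ and $r\,h'=2b\,h$, we compute
\[
-r\,F'(r)=\frac{r^{1-n}h(r)}{\mathcal N^2}\Big[n\,b+\Big(\frac2q-1\Big)\,b^2-a-a^2\Big].
\]
This is non-negative when $b\ge a$. Hence $F\ge0$ on $(0,r_0)$, which is the desired inequality.
\end{proof}

\end{document}
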